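# The Spectral Gap of Kac's Master Equation for an Arbitrary Law of the Collision Angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the spectral gap of Kac's master equation for every symmetric law of the collision angle. Once the number $N$ of particles exceeds an absolute constant, the gap is the least of three explicit eigenvalues, which belong to polynomials of degrees one, two and four. The same formula holds for the Kac walk on $SO(N)$. It can fail for each $N\le 7$, but for unimodal densities it holds for all $N\ge2$.

## Introduction

We determine the rate at which Kac's model of a gas [11] relaxes in $L^2$ when the collision angles have an arbitrary distribution. We first recall the model.

The velocities of $N$ particles on a line, with total energy one, form a point $v\in S^{N-1}$. In a collision, a uniformly chosen pair $(v_i,v_j)$ undergoes the rotation $R_{ij}(\theta)$. The law $\rho$ of $\theta$ may be *any* probability measure on the circle invariant under $\theta\mapsto-\theta$. The master equation is $\partial_tf=-\mathcal Lf$, where
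$$\mathcal L=N(I-Q),\qquad Qf(v)=\binom N2^{-1}\sum_{i<j}\int f(R_{ij}(\theta)v)\,d\rho(\theta).$$
Let $\Delta_N$ be the bottom of the spectrum of $\mathcal L$ on functions of mean zero, and $\tilde\Delta_N$ the same quantity for permutation symmetric functions. Replacing $v$ by a matrix in $SO(N)$ gives the walk studied by Diaconis and Saloff-Coste [9], whose gap we call $\Delta_N^{SO}$. Thus $\Delta^{SO}_N\le\Delta_N\le\tilde\Delta_N$. Put
$$\psi(k)=\int(1-\cos k\theta)\,d\rho(\theta),\qquad \psi_q=\inf_{k\ge1}\psi(qk).$$

For uniform $\rho$, Janvresse [10] proved Kac's conjecture that $\inf_N\Delta_N>0$. Carlen, Carvalho and Loss [5] and Maslen [12] found the exact value, and Caputo [3] gave another proof. Caputo, Quattropani and Sau [4] recently treated uniform resampling on weighted hypergraphs. For a nonuniform density, the main theorem of [5] is
$$\Delta_N\ge\frac{N+2}{2(N-1)}\,\psi_1,\tag{1.1}$$
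with equality if $\psi_1=\psi(4)$. It is also shown there that if $\psi_1>0.45\,\psi(4)$, then $\tilde\Delta_N=\frac{N+2}{2(N-1)}\psi(4)$ for large $N$; see also [6]. To our knowledge these are the best exact results for this model. Carlen, Geronimo and Loss [7] obtained results of the same kind in three dimensions.

These hypotheses exclude many laws. Both fail when $\rho$ is concentrated on grazing collisions. For a fixed angle $\pm\theta$ one has $\psi_1=0$, and (1.1) says nothing. We shall see that only three Fourier coefficients of $\rho$ matter. Define
$$\gamma_1(N)=2,\qquad\gamma_2(N)=\frac N{N-1},\qquad\gamma_4(N)=\frac{N+2}{2(N-1)},\qquad \Gamma_q=\gamma_q(N)\psi(q).$$
The numbers $\Gamma_1,\Gamma_2,\Gamma_4$ are the eigenvalues of $\mathcal L$ on, respectively,
$$v_k,\qquad v_k^2-\frac1N,\qquad \sum_{k=1}^N v_k^4-\frac3{N+2}.\tag{1.2}$$
Put $D_N=\min\{\Gamma_1,\Gamma_2,\Gamma_4\}$ and $\tilde D_N=\min\{\Gamma_1,\Gamma_4\}$. Both are nonincreasing in $N$.

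The induction of [5] loses a little at each step. Our first result is that it gains at each step until $D_N$ is reached.

**Theorem 1.1** *There are absolute constants $\kappa>0$ and $N_1$ such that for every $\rho$ and every $N>N_1$,*
$$\Delta_N^{SO}\ge\min\Big\{D_N,\Big(1+\frac\kappa{N-1}\Big)\Delta^{SO}_{N-1}\Big\},\qquad \tilde\Delta_N\ge\min\Big\{\tilde D_N,\Big(1+\frac\kappa{N-1}\Big)\tilde\Delta_{N-1}\Big\}.$$

Since $\Delta_2=2\psi_1$ can vanish, the induction needs a new starting point.

**Theorem 1.2** *For each sufficiently large $N$ there is $c_N>0$ such that $\Delta_N^{SO}\ge c_N\psi(4)$ for every $\rho$.*

The gap theorems of Bourgain and Gamburd [2] and of Benoist and de Saxcé [1] concern rotations with algebraic entries and do not give this uniformity. Together, Theorems 1.1 and 1.2 yield our main result.

**Theorem 1.3** *There is an absolute constant $N_0$ such that for every $\rho$ and every $N\ge N_0$,*
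$$\Delta_N=\Delta_N^{SO}=\min\Big\{2\psi(1),\ \frac N{N-1}\psi(2),\ \frac{N+2}{2(N-1)}\psi(4)\Big\},\tag{1.3}$$
*and $\tilde\Delta_N=\tilde D_N$. If $\psi(4)>0$, the gap eigenspace on the sphere is spanned by those functions (1.2) whose eigenvalue attains the minimum.*

Each term of (1.3) is needed. The first is the smallest for angles near $0$, the second for angles near $\pi$, and the third for the uniform law. One would like (1.3) to hold for all $N$. This is false in general, but true when larger deflections are less likely.

**Theorem 1.4** *(a) For every $\rho$ and $N\ge2$, $\ \Delta_N\ge\Delta_N^{SO}\ge\min_{q\in\{1,2,4\}}\gamma_q(N)\psi_q$.*

*(b) If $\rho$ has a density that is nonincreasing on $[0,\pi]$, then (1.3) holds for all $N\ge2$.*

*(c) There is a smooth positive density for which (1.3) fails for every $N\le7$.*

Part (a) contains (1.1), and part (c) shows that $N_0\ge8$. We do not determine the least $N_0$. The proof of Theorem 1.2 uses compactness and gives no numerical value for it.

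Section 2 recalls the induction of [5] and computes some eigenvalues. Section 3 proves Theorem 1.1 and deduces Theorem 1.3. Section 4 proves Theorem 1.4. Sections 5 and 6 prove Theorem 1.2 by means of an auxiliary walk.

## 2: General Features

In a unitary representation of $SO(N)$, write $R_{ij}(\theta)=e^{i\theta J_{ij}}$ and
$$h_{ij}=1-\cos\theta J_{ij},\qquad L_\theta=\sum_{i<j}h_{ij},\qquad \mathcal L=\frac2{N-1}\int L_\theta\,d\rho(\theta).$$
By the Peter–Weyl theorem, $\Delta_N^{SO}$ is the infimum of the eigenvalues of $\mathcal L$ over all nontrivial irreducible representations. For $\Delta_N$ one uses only the spaces $\mathcal Y_d$ of spherical harmonics of degree $d\ge1$. We call a function on the sphere *even* if it is even in each variable.

Let $N\ge3$. Let $P_k$ project onto the vectors fixed by the stabilizer of $e_k$, and put $p(f)=\sum_k\|P_kf\|^2$. The following is the induction step of [5].

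**Lemma 2.1** *If $\mathcal Lf=\lambda f$ and $\|f\|=1$, then*
$$\lambda\ge\frac{N-p(f)}{N-1}\,\Delta^{SO}_{N-1}.$$
*If $f$ is a function on the sphere that is even, symmetric, or both, then $\Delta^{SO}_{N-1}$ may be replaced by the gap on the corresponding class of functions.*

**Proof:** Let $\mathcal L^{(k)}$ be the operator for the $N-1$ particles other than $k$. Then $(N-1)\mathcal L=\sum_k\mathcal L^{(k)}$ and $\mathcal L^{(k)}\ge\Delta^{SO}_{N-1}(I-P_k)$. Evenness and symmetry persist when $v_k$ is frozen. ∎

By Frobenius reciprocity, $P_k=0$ in every nontrivial irreducible representation other than the $\mathcal Y_d$. In $\mathcal Y_d$ the unit zonal harmonics $Z_x$, $x\in S^{N-1}$, satisfy $\langle Z_x,Z_y\rangle=G(x\cdot y)$, and $P_k$ projects onto $Z_k=Z_{e_k}$. Here $G$ is the Gegenbauer polynomial with $G(1)=1$. It satisfies [15]
$$(1-x^2)G''-(N-1)xG'+d(d+N-2)G=0,\qquad G(x)=\mathbb E\big(x+i\sqrt{1-x^2}\,Y\big)^d,\tag{2.1}$$
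where $Y$ is a coordinate of a uniform point of $S^{N-2}$. In particular $\alpha_d=G(0)$ vanishes for odd $d$, and
$$\alpha_{2k}=(-1)^k\frac{1\cdot3\cdots(2k-1)}{(N-1)(N+1)\cdots(N+2k-3)}.\tag{2.2}$$

We distinguish three types of vectors:

- *type 4*: even symmetric functions;
- *type 2*: even functions orthogonal to those of type 4;
- *type 1*: functions orthogonal to all even functions, and all vectors in the other irreducible representations.

Since $\mathcal L$ commutes with signed permutations, it suffices to consider eigenvectors $f$ of one type lying in one irreducible representation.

Let $\mathcal Z_d$ be the span of the $Z_k$. The projection onto $\mathcal Z_d$ preserves types. Diagonalizing the Gram matrix of the $Z_k$, we find that either $p(f)=0$ or
$$p(f)=\nu\,|\langle f,u\rangle|^2,\tag{2.3}$$
where $u=\sum t_kZ_k$ is a unit vector of the same type as $f$, and $\nu=(\sum|t_k|^2)^{-1}$ is as follows.

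| type | condition | $\nu$ |
|---|---|---|
| 1 | $d$ odd | $1$ |
| 2 | $d$ even, $\sum t_k=0$ | $1-\alpha_d$ |
| 4 | $d$ even, all $t_k$ equal | $1+(N-1)\alpha_d$ |

**Lemma 2.2** *The space $\mathcal Z=\mathcal Z_1\oplus\dots\oplus\mathcal Z_4$ is invariant under $\mathcal L$, and the functions (1.2) have eigenvalues $\Gamma_1,\Gamma_2,\Gamma_4$. If $N\ge12$ and $\psi(4)>0$, the eigenvalues on their orthogonal complement in $\mathcal Z$ exceed $\tilde D_N$.*

**Proof:** Write $c=\cos\theta$ and $s=\sin\theta$. The harmonic part of $v_k^d$ is a nonzero multiple of $Z_k$. Modulo multiples of $|v|^2$,
$$\begin{aligned}
L_\theta v_k&=(N-1)(1-c)v_k,& L_\theta v_k^3&\equiv[(N-1)(1-c^3)+3cs^2]v_k^3,\\
L_\theta v_k^2&\equiv Ns^2v_k^2,& L_\theta v_k^4&\equiv[2(N+2)s^2c^2+Ns^4]v_k^4-s^4\textstyle\sum_jv_j^4 .
\end{aligned}$$
This gives the first statement, and shows that the quartics of type 2 have eigenvalue greater than $\Gamma_4$. The cubic coefficient exceeds the mean of $(N-1)(1-c)$ and $2(N+2)s^2c^2$ by
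$$(1-c)\big[\tfrac12(N-1)+(N+2)cs^2\big].$$
The bracket is positive for $N\ge12$, because $|cs^2|\le 2/(3\sqrt3)$. ∎

**Lemma 2.3** *For $N\ge2$, the harmonic polynomial $\Phi=\sum_{i<j}\mathrm{Re}(v_i+iv_j)^8$ is an eigenfunction of $\mathcal L$ with eigenvalue*
$$\Gamma_8=\frac{28(N-2)\psi(4)+(N+62)\psi(8)}{32(N-1)}.$$

**Proof:** Only the frequencies $0,\pm4,\pm8$ of $J_{ij}$ occur in $\Phi$. The part $\Phi_{ij}$ with frequencies $\pm8$ comes from the $(i,j)$ term and from $(N-2)(v_i^8+v_j^8)$. It equals $\frac{N+62}{64}\mathrm{Re}(v_i+iv_j)^8$. Now sum the identity
$$\psi(J_{ij})\Phi=\tfrac1{16}\psi(4)J_{ij}^2\Phi+(\psi(8)-4\psi(4))\Phi_{ij}$$
over all pairs, using $\sum J_{ij}^2=8(N+6)$ on $\mathcal Y_8$. ∎

## 3: Analysis of the Kac Model for Large $N$

As in Section 7 of [5] and in [7], we apply Lemma 2.1 only to eigenvectors that have not been computed explicitly. The new point is that a slow eigenfunction of high degree cannot be close to $\mathcal Z_d$. This brings $p(f)$ below one.

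**Lemma 3.1** *The following holds for all sufficiently large $N$. Let $d\ge5$, let $u\in\mathcal Z_d$ be a unit vector of type $q$, and put $\mu(\theta)=\langle u,L_\theta u\rangle$. Then for all $\theta$,*
$$\mu(\theta)\ge\frac98\cdot\frac{N+2}4(1-\cos4\theta),\qquad \|L_\theta u\|\le40\,\mu(\theta).\tag{3.1}$$

**Proof:** Each $R_{ij}(2\pi/q)$ fixes $u$, so we may assume $0\le\theta\le\pi/q$. The first claim reads $\mu\ge\frac94(N+2)s^2c^2$. For disjoint pairs, $h_{ij}h_{kl}u=0$. Hence
$$\|L_\theta u\|^2\le2(N-1)\sum_{i<j}\|h_{ij}u\|^2.\tag{3.2}$$

Put $\Omega=d(d+N-2)/(N-1)\ge5$ and $y(\theta)=G(\cos\theta)=\langle Z_1,\cos(\theta J_{12})Z_1\rangle$. By (2.1), $G'(1)=\Omega$ and $G''(1)\le\Omega(\Omega-1)$. Therefore
$$\|J_{12}Z_1\|^2=\Omega,\qquad\|J_{12}^2Z_1\|^2=G'(1)+3G''(1)\le3\Omega^2.\tag{3.3}$$
By (2.2), $\nu=1+O(1/N)$. All error terms in this proof are uniform in $d$ and $\theta$.

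*First suppose $\Omega\theta^2\le1/100$.* We have $\sum\|J_{ij}u\|^2=(N-1)\Omega$. Since $J_{ij}^2u=J_{ij}^2(t_iZ_i+t_jZ_j)$ and $\nu\ge\frac12$, we also have $\sum\|J_{ij}^2u\|^2\le12(N-1)\Omega^2$. The inequalities $x^2/2-x^4/24\le1-\cos x\le x^2/2$ and (3.2) give
$$\mu\ge0.495\,(N-1)\Omega\theta^2,\qquad\|L_\theta u\|\le\sqrt6\,(N-1)\Omega\theta^2 .$$
As $\Omega\ge5$ and $s^2c^2\le\theta^2$, (3.1) follows for large $N$.

*Now suppose $\Omega\theta^2>1/100$.* We need two bounds on $G$. The function $(x^2+(1-x^2)Y^2)^{d/2}$ is convex in $Y^2\in[0,1]$, so (2.1) gives
$$|G(x)|\le|x|^d+\frac1{N-1}.\tag{3.4}$$
Next, $y''+(N-2)\cot\theta\,y'+(N-1)\Omega y=0$. Thus $y^2+y'^2/((N-1)\Omega)$ is nonincreasing on $[0,\pi/2]$. Also $y'^2\le\Omega$ by (3.3). Hence
$$y(\theta)^2\le y(\theta')^2+\frac1{N-1}\qquad(0\le\theta'\le\theta\le\pi/2).$$
Taking for $\theta'$ the first zero of $y$ shows that $G\ge-o(1)$ on $[0,1]$. At $\theta'=(100\Omega)^{-1/2}$, (3.3) gives $0\le y(\theta')\le1-\frac1{200}+\frac1{80000}$. So $1-G(c)\ge\frac1{300}$ when $\theta\le\pi/2$ and $N$ is large.

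We claim that
$$\frac{\mu}{N-1}\ge\max\Big\{\frac1{350},\frac52s^2c^2\Big\}-o(1).\tag{3.5}$$
The matrix elements of $L_\theta$ are
$$\langle Z_k,L_\theta Z_k\rangle=(N-1)(1-G(c)),\qquad\langle Z_l,L_\theta Z_k\rangle=G(0)-\tfrac12(G(s)+G(-s))\quad(l\ne k).$$

For types 1 and 2 they give $\mu/(N-1)=1-G(c)+o(1)$. If $c\ge0$, then (3.5) follows from the bounds above and $1-c^5\ge5c^2(1-c)\ge\frac52s^2c^2$. If $c<0$, then $d$ is odd, so $1-G(c)\ge1-o(1)$, whereas $\frac52s^2c^2\le\frac58$.

For type 4 we have $d\ge6$, $s^2\le\frac12$, and $\mu/(N-1)\ge1-G(c)-s^6-o(1)$. Since $1-c^6=s^6+3s^2c^2\ge7s^6$, (3.4) shows that this is at least
$$\max\big\{3s^2c^2,\ \tfrac67(1-G(c))\big\}-o(1).$$
This proves (3.5).

For large $N$, (3.5) gives the first inequality in (3.1), and also $\mu\ge(N-1)/400$. Finally $h_{ij}^2\le2h_{ij}$, so (3.2) gives $\|L_\theta u\|^2\le4(N-1)\mu\le1600\mu^2$. ∎

**Proof of Theorem 1.1:** We may assume $\psi(4)>0$. By Lemma 2.2, the eigenvalues in $\mathcal Z$ are at least $D_N$. On symmetric functions in $\mathcal Z$ they are at least $\tilde D_N$, since $\mathcal Z_2$ contains no nonzero symmetric function.

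Let $f$ be a unit eigenvector of one type, orthogonal to $\mathcal Z$, with eigenvalue $\lambda\le\Gamma_4$. If $p(f)\neq0$, then (2.3) holds with $d\ge5$. Put $\bar\mu=\langle u,\mathcal Lu\rangle$. Integrating (3.1) gives $\bar\mu\ge\frac98\Gamma_4$ and $\|\mathcal Lu\|\le40\bar\mu$. The vector $(\mathcal L-\lambda)u$ is orthogonal to $f$, and its norm is at most $\|\mathcal Lu\|$ because $0\le\lambda\le\bar\mu$. Therefore
$$\frac{\bar\mu}9\le\langle u,(\mathcal L-\lambda)u\rangle\le40\bar\mu\sqrt{1-|\langle f,u\rangle|^2}.$$
Thus $p(f)\le\nu(1-360^{-2})\le1-\kappa$ for large $N$, where $\kappa=\frac12\,360^{-2}$. Lemma 2.1 gives
$$\lambda\ge\Big(1+\frac\kappa{N-1}\Big)\Delta^{SO}_{N-1},\tag{3.6}$$
and the same with $\tilde\Delta_{N-1}$ if $f$ is symmetric. ∎

**Proof of Theorem 1.3:** Enlarge $N_1$ so that Theorem 1.2 applies to it. Iterating Theorem 1.1 gives
$$\Delta^{SO}_N\ge\min\Big\{D_N,\ c_{N_1}\psi(4)\prod_{j=N_1}^{N-1}\Big(1+\frac\kappa j\Big)\Big\}.$$
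The product diverges, and $D_N\le\tilde D_N\le2\psi(4)$. Hence $D_N\le\Delta_N^{SO}\le\Delta_N\le D_N$ beyond an absolute threshold. The same argument, started from $\tilde\Delta_{N_1}\ge\Delta^{SO}_{N_1}$, gives $\tilde\Delta_N=\tilde D_N$.

Increase the threshold by one. If $\psi(4)>0$, then (3.6) shows that all eigenvalues outside $\mathcal Z$ exceed $D_N$. Lemma 2.2 now identifies the eigenspace. ∎

If $\psi_1>0$, as it is for every density, Theorem 1.4(a) can replace Theorem 1.2 in this proof. The threshold is then computable, but it depends on $\psi(4)/\psi_1$.

## 4: Analysis of the Kac Model for All $N$

We now prove Theorem 1.4. Let $\Delta_N^e$ and $\Delta_N^{es}$ be the gaps on even functions and on even symmetric functions. For two particles, $\Delta_2^{SO}=2\psi_1$, $\Delta_2^e=2\psi_2$ and $\Delta_2^{es}=2\psi_4$.

**Proof of (a):** By (2.2) and (2.3), $p(f)$ is at most $1$, $1+\frac1{N-1}$ and $1+\frac3{N+1}$ for types $1,2,4$. So for type $q$ the factor in Lemma 2.1 is at least $r_q=\gamma_q(N)/\gamma_q(N-1)$. Therefore
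$$\Delta_N^{es}\ge r_4\Delta_{N-1}^{es},\qquad\Delta_N^e\ge\min\{r_2\Delta_{N-1}^e,\Delta_N^{es}\},\qquad\Delta_N^{SO}\ge\min\{\Delta^{SO}_{N-1},\Delta_N^e\}.\tag{4.1}$$
Since $\gamma_q(2)=2$ and $1=r_1\ge r_2\ge r_4$, part (a) follows by induction. ∎

**Lemma 4.1** *Let $\rho$ be as in (b), and put $X=\psi(4)+\frac25\psi(1)$. Then $\psi_1=\psi(1)$, and*
$$\tfrac{793}{512}\psi(k)\ge X\quad(k=4,6,8,\dots),\qquad\tfrac7{16}\psi(4)+\tfrac{65}{64}\psi(8)\ge X.\tag{4.2}$$

**Proof:** The measure $\rho$ is a mixture of uniform laws on intervals $[-a,a]$ with $0<a\le\pi$. The claims are linear inequalities in $\rho$, so we may take $\psi(k)=1-S(ka)$, where $S(x)=\sin x/x$. The first claim follows from $|\sin ka|\le k\sin a$.

Take $k=8$ for the second inequality of (4.2). If $ka\le\pi$, then $\psi(k)\ge\psi(4)\ge\psi(1)$, and (4.2) follows from $\frac{793}{512}>\frac{93}{64}>\frac75$. If $ka>\pi$, we have the following bounds.

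| range of $a$ | $\psi(1)\le$ | $\psi(4)\le$ | $\psi(k)\ge$ | $\psi(8)\ge$ |
|---|---|---|---|---|
| $(0,7\pi/16]$ | 0.287 | 1.218 | 0.87 | 0.87 |
| $[7\pi/16,\pi/2]$ | 0.364 | 1.129 | 0.87 | 0.87 |
| $[\pi/2,3\pi/4]$ | 0.7 | 1 | 0.87 | 0.87 |
| $[3\pi/4,7\pi/8]$ | 0.861 | 1.092 | 0.929 | 0.946 |
| $[7\pi/8,\pi]$ | 1 | 1.091 | 0.963 | 1 |

These use that $S$ decreases on $[0,\pi]$, that $-0.218\le S\le0.13$ on $[\pi,\infty)$, that $S\ge-0.092$ on $[3\pi,\infty)$, and that $|S(x)|\le1/x$. In the last two rows $\sin4a\le0$, and in the last row also $\sin6a\le0$ and $\sin8a\le0$. Each row implies (4.2). ∎

**Proof of (b):** We first show that for $N\ge3$,
$$\Delta_N^e\ge\min\{\Gamma_2,\Gamma_4,\tfrac23\gamma_2(N)X\}.\tag{4.3}$$

Let $N=3$. Counting symmetric polynomials in the $v_k^2$ shows that the type 4 subspaces of $\mathcal Y_4$ and $\mathcal Y_8$ are lines. Their eigenvalues are $\Gamma_4$ and $\Gamma_8$, and $\Gamma_8\ge X$ by (4.2). The even functions in $\mathcal Y_2$ have eigenvalue $\Gamma_2$. Every other eigenfunction of type 2 or 4 has
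$$p(f)\le\max\{1-\alpha_6,1+2\alpha_{12}\}=1+\tfrac{231}{512}.$$
By Lemma 2.1 and (4.2), its eigenvalue is at least $\frac{793}{512}\psi_2\ge\min\{\Gamma_2,X\}$.

For $N\ge4$ we have $(N-1)^2\alpha_8\le1$. So every eigenfunction of type 2 or 4, other than the quartic in (1.2), has $p(f)\le1+\frac1{N-1}$. Thus $\Delta_N^e\ge\min\{\Gamma_4,r_2\Delta_{N-1}^e\}$, and (4.3) follows by induction.

Next,
$$\frac23\gamma_2(N)X=\frac{4N}{3(N+2)}\Gamma_4+\frac{2N}{15(N-1)}\Gamma_1 .$$
The two coefficients add up to $1$ for $N=3$, and to more than $\frac89+\frac2{15}>1$ for $N\ge4$. Hence $\Delta_N^e\ge D_N$. Since $\Delta_2^{SO}=2\psi(1)=D_2$, the last inequality of (4.1) finishes the proof. ∎

**Proof of (c):** Let $\rho$ be uniform on the multiples of $\pi/4$. Then $\psi(1)=\psi(2)=\psi(4)=1$ and $\psi(8)=0$. For $N\le7$,
$$\Gamma_8=\frac{7(N-2)}{8(N-1)}<\frac{N+2}{2(N-1)}=D_N .$$
These strict inequalities persist for smooth positive densities weakly close to $\rho$. ∎

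## 5: Analysis of a Quaternionic Walk

To prove Theorem 1.2 we study walks whose step is multiplication of four coordinates by a fixed unit quaternion. We show that if such a walk has a very small eigenvalue, then the walk built from a certain commutator has a much smaller one.

Several ideas here are borrowed. The positivity of disjoint terms in the square of the generator is used as in [3]. Rescaling almost invariant vectors to obtain a cocycle is standard in rigidity theory; see [14]. Weak limits of transpositions come from the work of Olshanski and Okounkov on the infinite symmetric group; see [13]. We also use a theorem of Thom [16, Corollary 1.2]: *for every $n$ and $\varepsilon>0$ there is a nontrivial word $\phi$ in the free group on two letters with $\|\phi(g,g')-I\|\le\varepsilon$ for all $g,g'\in U(n)$.* Fix such a word for $n=4$ and $\varepsilon=2^{-11}$.

A *block* is a linear isometry $B:\mathbb H\to\mathbb R^N$ taking $1,\mathbf i,\mathbf j,\mathbf k$ to vectors $\pm e_s$. The four indices $s$ are its *sites*. For a unit quaternion $a\in S^3$, let $a_B\in SO(N)$ act as left multiplication by $a$ on the range of $B$ and trivially on its orthogonal complement.

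Let $U$ be an irreducible unitary representation of $O(N)$ that is nontrivial on $SO(N)$. Let $\lambda(a)$ be the least eigenvalue of
$$H(a)=\operatorname{Ave}_B\Big(I-\tfrac12\big(U(a_B)+U(a_B)^{-1}\big)\Big),$$
where the average is over all blocks.

Let $\mathcal T$ be the group of twelve automorphisms of $\mathbb H$ generated by the conjugations $\chi_1,\dots,\chi_4$ by $1,\mathbf i,\mathbf j,\mathbf k$ and by the cyclic permutation $\omega$ of $\mathbf i,\mathbf j,\mathbf k$. Let $F$ be the free group on the letters $a^\sigma$, $\sigma\in\mathcal T$. The group $\mathcal T$ acts on $F$ by $\sigma(a^{\sigma'})=a^{\sigma\sigma'}$. Substituting $\sigma(a)$ for $a^\sigma$ turns a word $x$, of length $|x|$, into a function $x(a)$ on $S^3$. Note that $\sigma(a)_B=a_{B\sigma}$.

The operator $H(a)$ commutes with the group $W_N$ of signed permutation matrices. Let $f$ be the projection onto its lowest eigenspace, normalized as a Hilbert–Schmidt operator. On such operators let $SO(N)$ act by left multiplication and $W_N$ by conjugation. This is a unitary representation $\tau$ of $SO(N)\rtimes W_N$ in which $W_N$ fixes $f$. Consequently $\|\tau(a_B)f-f\|^2=2\lambda(a)$ for every $B$, and
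$$\lambda(x(a))\le\tfrac12\|\tau(x(a)_B)f-f\|^2\le|x|^2\lambda(a).\tag{5.1}$$

With $[x,y]=x^{-1}y^{-1}xy$, define the words
$$u=\phi(a,a^\omega),\qquad u_j=\chi_ju,\qquad T_0=[u_1u_2^{-1},u_1u_3^{-1}],\qquad T_{m+1}=[T_m,\omega T_m].$$
Put $\ell_0=|T_0|$, so that $|T_m|\le4^m\ell_0$.

**Lemma 5.1** *None of the functions $T_m(a)$ is identically $1$.*

**Proof:** A nontrivial element of $\mathcal T$ fixes no nontrivial word, since it changes the first letter. In a free group, roots are unique and centralizers of nontrivial elements are cyclic.

If $T_0=1$, the nontrivial words $u_1u_2^{-1}$ and $u_1u_3^{-1}$ are powers of one word $r$. They are inverted by $\chi_2$ and $\chi_3$ respectively. So $\chi_2\chi_3$ fixes $r$, which is impossible. If $T_m\ne1$ and $T_{m+1}=1$, then $\omega$ preserves the centralizer of $T_m$. Having order three, it fixes $T_m$, which is again impossible. Thus every $T_m$ is a nontrivial word.

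Identify $S^3$ with $SU(2)$. An identity $T_m(a)\equiv1$ would extend to $SL_2(\mathbb C)$. Take $a=1+tn$, where $n$ is nilpotent and the twelve matrices $\sigma(n)$ have distinct kernels. Write $T_m=\prod_j(a^{\sigma_j})^{k_j}$ with $k_j\ne0$ and $\sigma_j\ne\sigma_{j+1}$. Then $T_m(a)$ is a polynomial in $t$ with leading coefficient $\prod_jk_j\sigma_j(n)\ne0$, so it is not constant. ∎

**Theorem 5.2** *Fix $m$. For all sufficiently large $N$, all $U$ and all $a\in S^3$,*
$$\lambda(a)\le N^{-2}\quad\Longrightarrow\quad\lambda(T_m(a))\le(2\ell_08^{-m})^2\lambda(a).$$

**Proof:** Suppose there are counterexamples $(N_n,U_n,a_n)$ with $N_n\to\infty$. Let $\lambda_n,\tau_n,f_n$ be the associated objects. By (5.1), $\lambda_n>0$.

*Step 1: a limiting cocycle.* Let $\mathcal G_0$ be the group of maps $S^3\to\bigcup_NSO(N)$ generated under pointwise multiplication by the maps $a\mapsto a_B$. It contains $x_B:a\mapsto x(a)_B$ for each $x\in F$. Let $W=\bigcup_NW_N$, and let $\mathcal G=\mathcal G_0\rtimes W$, a countable group. Evaluating at $a_n$, define, for each $g\in\mathcal G$ and large $n$,
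$$b_n(g)=(2\lambda_n)^{-1/2}(\tau_n(g)f_n-f_n).$$
These vectors are bounded in $n$. Pass to a subsequence along which all their inner products converge.

We obtain a Hilbert space $\mathcal H$ spanned by vectors $b(g)$. The formula $g\,b(g')=b(gg')-b(g)$ defines a unitary action of $\mathcal G$ on it. Moreover $b=0$ on $W$, $\|b(a_B)\|=1$, and by (5.1),
$$\|b((T_m)_B)\|\ge2\ell_08^{-m}.\tag{5.2}$$

*Step 2: two invariance properties.* Put $\beta_n(g)=b_n(g)+b_n(g^{-1})$, and define $\beta$ likewise. For commuting $g,g'$ we have, for each $n$ and hence in the limit,
$$\langle\beta(g),\beta(g')\rangle=\|(g-1)b(g')\|^2.\tag{5.3}$$

Consider the numbers $\mathrm{Re}\langle\beta_n(a_B),\beta_n(a_{B'})\rangle$. They are bounded by $4$ in absolute value. Their average over all $B,B'$ is $2\lambda_n$, because $f_n$ is an eigenvector. For disjoint blocks they have a common value $q_0$, and $q_0\ge0$ by (5.3).

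For blocks with exactly one common site, the value depends only on the places of that site in $B$ and in $B'$. Signs do not matter, since $a_{-B}=a_B$. Let $q_1$ be the mean of these sixteen values. Two random blocks share exactly one site with probability $(16+o(1))/N_n$, and more than one with probability $O(N_n^{-2})$. Thus
$$(1-o(1))q_0+\frac{16+o(1)}{N_n}q_1=O(N_n^{-2}).$$
It follows that $q_0\to0$ and $\limsup q_1\le0$.

Say that $g\in\mathcal G$ is *inside* a set $S$ if it is a product of elements $a_B^{\pm1}$ and signed permutations involving only sites of $S$. Say that a vector is *supported in* $S$ if it is fixed by everything inside the complement of $S$. From $q_0\to0$, (5.3) and the cocycle identity we get:

**(A)** If $g$ is inside $S$, then $b(g)$ is supported in $S$.

Now arrange sixteen sites in a square, with row blocks $R_r$ and column blocks $C_i$. For $x,y\in F$, the elements $g'=\prod_rx_{R_r}$ and $g=\prod_iy_{C_i}$ act on different factors of $\mathbb R^4\otimes\mathbb R^4$, so they commute. By (A), $b$ and $\beta$ are additive over the factors of each product.

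If $x$ and $y$ are letters, each of the sixteen ways of sharing one site occurs once among the pairs of a row and a column. So the left side of (5.3) equals $16\lim q_1\le0$, and $g$ fixes $b(g')$. By the cocycle identity this extends to all words:

**(B)** For all $x,y\in F$, the element $\prod_iy_{C_i}$ fixes $\sum_rb(x_{R_r})$.

*Step 3: empty sites.* By (A), finitely supported vectors are dense. For two such vectors, the matrix element of the transposition $(s\,t)$ is constant for large $t$. So $(s\,t)$ converges weakly, as $t\to\infty$, to a self-adjoint operator $E_s$.

If $v$ is supported in a finite set $S$, then $E_sv$ is supported in $S\setminus\{s\}$, and $E_sv=v$ when $s\notin S$. Hence $E_s$ is a projection. We read it as the event that site $s$ is empty. It commutes with everything inside the complement of $s$, and therefore with the other $E_{s'}$.

For finite $S$, everything inside $S$ fixes the range of $\prod_{s\in S}E_s$ pointwise, and so commutes with this projection. In particular sign changes commute with every $E_s$. Thus $wE_sw^{-1}=E_{w(s)}$ for all $w\in W$.

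*Step 4: blocks with one common site.* Take a $16\times4$ array of sites $(r,i)$ with row blocks $R_r$, and put $R=R_1$. An ordered quadruple $\mathbf r$ of distinct rows gives a block $C_i(\mathbf r)$ in each column $i$.

Let $\mathcal K$ be the closed span of the vectors $b(x_R)$, $x\in F$. It is invariant under all $x_R$. Let $\mathcal K'$ be the orthogonal complement in $\mathcal K$ of the vectors fixed by all $x_R$. The projection onto $\mathcal K'$ commutes with the $x_R$, so $\mathcal K'$ is orthogonal to every such fixed vector in $\mathcal H$. We claim that if $B$ shares exactly one site with $R$, then
$$\|u_B\xi-\xi\|\le2^{-11}\|\xi\|\qquad(\xi\in\mathcal K').\tag{5.4}$$

Let $\xi_r$ be the image of $\xi$ under a permutation carrying $R$ to $R_r$, and let $\Xi=\sum_r\xi_r$. By (A) and (B), $\Xi$ is fixed by permutations of the rows and by all $\prod_iy_{C_i(\mathbf r)}$.

For $I\subset\{1,2,3,4\}$, let a superscript $I$ denote projection onto the event that the nonempty columns are exactly those in $I$. By Step 3, these projections commute with everything inside a single column. So $\Xi^I=\sum_r\xi_r^I$ has the same invariance as $\Xi$. The vector $\xi_r^I$ is supported in $\{r\}\times I$.

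We first show that $\xi^I=0$ when $|I|\le1$. The vector $\xi^\emptyset$ has empty support, so it is fixed by $\mathcal G$. Right multiplications on $R$ by $\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k$ belong to $W$ and commute with all $x_R$, so they fix $\xi$. It follows that the image $v_s$ of $\xi^{\{1\}}$ under a signed permutation taking $(1,1)$ to $s$ depends only on $s$, and that $\xi^{\{i\}}=v_{(1,i)}$.

The invariance of $\Xi^{\{1\}}$ says that $y_C$ fixes $\sum_{s\in C}v_s$ for $C=C_1(\mathbf r)$. After a permutation of sites, the same holds for $C=R$. So $\sum_{|I|\le1}\xi^I$ is fixed by all $y_R$ and is orthogonal to $\xi$. Being an orthogonal projection of $\xi$, it vanishes.

Next let $|I|\ge2$, and fix distinct $i,j\in I$. Let $\mathcal A$ be the $*$-algebra generated by the projections $n_r=1-E_{(r,i)}$, the elements $y_{C_i(\mathbf r)}$, and the permutations of column $i$. *Each generator acts on $\Xi^I$ as some operator commuting with $\mathcal A$ does.* For $n_r$, that operator is $1-E_{(r,j)}$. For the others, it is the inverse operation performed on the remaining three columns.

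The same is then true of every element of $\mathcal A$. Since $\sum_rn_r\Xi^I=\Xi^I$, we conclude that $\sum_rn_r=1$ on the whole space $\mathcal X=\overline{\mathcal A\Xi^I}$. Thus $\mathcal X$ is the orthogonal sum of the spaces $\mathcal X_r=n_r\mathcal X$.

On $\mathcal X_r$ all other sites of column $i$ are empty, so everything inside those sites acts trivially. The permutations therefore identify $\mathcal X$ with $\mathbb C^{16}\otimes\mathcal X_1$. Under this identification, $y_{C_i(\mathbf r)}$ acts on the four coordinates $\mathbf r$ by a unitary $4\times4$ matrix $M(y)$ and fixes the other twelve. The entries of $M(y)$ are operators on $\mathcal X_1$ that do not depend on $\mathbf r$.

Arrange the sixteen sites of the column in a square. The commutation noted in Step 2 says that $M(y)\otimes I_4$ commutes with $I_4\otimes M(y')$. Hence all entries of all the $M(y)$ commute. As $M(y)^*=M(y^{-1})$, they generate a commutative $C^*$-algebra. Each character of this algebra turns $M$ into a homomorphism $F\to U(4)$. By the choice of $\phi$,
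$$\|M(u)-1\|\le2^{-11}.$$

Since $\xi^I=n_1\Xi^I\in\mathcal X$, the inequality in (5.4) holds for $\xi^I$ and $B=C_i(\mathbf r)$. If $i\notin I$, then $u_B$ fixes $\xi^I$. Summing squares over $I$ proves (5.4) for $B=C_i(\mathbf r)$. Any block sharing exactly one site with $R$ is carried to some $\pm C_i(\mathbf r)$ by a signed permutation of the sites outside $R$. Such a permutation fixes $\xi$, so (5.4) holds in general.

*Step 5: from one common site to four.* Index $1,\mathbf i,\mathbf j,\mathbf k$, and also four rows including $R$, by the group $A=\mathbb F_2^2$. The automorphisms $\chi_j$ then multiply the basis of $\mathbb H$ by the four characters of $A$. For a character $\chi'$ and $L\in GL(A)$, consider the signed permutation
$$w(e_\alpha\otimes e_r)=\chi'(\alpha)\,e_\alpha\otimes e_{r+L\alpha}.$$
The element $w(\prod_{r\in A}u_{R_r})w^{-1}$ is a product of four elements $u_B$, and each of these blocks shares exactly one site with $R$.

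Put $\hat e_\chi=\frac12\sum_r\chi(r)e_r$. On $\mathbb H\otimes\hat e_\chi$ this element acts as left multiplication by $\chi''u$, where $\chi''=\chi'\cdot(\chi\circ L)$. The affine maps $\chi\mapsto\chi''$ are all 24 permutations of the characters. So on $\bigoplus_\chi\mathbb H\otimes\hat e_\chi$ we obtain every rearrangement of $\mathrm{diag}(u_1,u_2,u_3,u_4)$.

The matrices
$$\mathrm{diag}(u_1u_2^{-1},u_2u_1^{-1},1,1)\quad\text{and}\quad\mathrm{diag}(u_1u_3^{-1},1,u_3u_1^{-1},1)$$
are each a quotient of two rearrangements. Their commutator is $\mathrm{diag}(T_0,1,1,1)$. Repeating this in the other three places expresses $\prod_{r\in A}(T_0)_{R_r}$ as a product of $128$ elements $u_B^{\pm1}$ to which (5.4) applies.

The rows other than $R$ act trivially on $\mathcal K$. By the triangle inequality, $(T_0)_R-1$ has norm at most $\frac1{16}$ on $\mathcal K'$, and hence on $\mathcal K$.

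Drop the subscript $R$ and work on $\mathcal K$. For $x,y\in F$,
$$\|[x,y]-1\|\le2\|x-1\|\,\|y-1\|,\qquad\|b([x,y])\|=\|(x-1)b(y)-(y-1)b(x)\|.$$
The automorphism $\omega$ is implemented by a permutation that preserves $\mathcal K$, so it changes neither $\|x-1\|$ nor $\|b(x)\|$. By induction on $k$, $\|T_k-1\|\le\frac1{16}$ and $\|b(T_{k+1})\|\le\frac18\|b(T_k)\|$. Thus $\|b(T_m)\|\le\ell_08^{-m}$, which contradicts (5.2). ∎

## 6: The Kac Walk on $SO(N)$ with a Fixed Angle

We now descend through scales by commutators, as in the Solovay–Kitaev algorithm [8]. Theorem 5.2 ensures that $\lambda$ does not grow during the descent. At the wavelength of the representation, however, $\lambda$ cannot be small.

**Lemma 6.1** *For each sufficiently large $N$ there is $r_1>0$ such that, for every $U$, we have $\lambda>1/(20N^2)$ throughout some ball of radius $r_1$ in $S^3$.*

**Proof:** Choose $m\ge1$ with $2^m\ge8000\ell_0^2$. Put $T=T_m$, $\ell=4^m\ell_0$ and $\delta=1/(40\ell)$. Let $N$ be as in Theorem 5.2, and let $\mathcal E=\{a:\lambda(a)\le1/(20N^2)\}$. By that theorem and (5.1),
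$$a\in\mathcal E,\quad|x|\le4000\ell\quad\Longrightarrow\quad x(T(a))\in\mathcal E.\tag{6.1}$$

For $v\in\mathrm{Im}\,\mathbb H=\mathbb R^3$, Lemma 5.1 and analyticity give
$$T(e^v)=\exp\big(P(v)+O(|v|^{D+1})\big),$$
where $P\neq0$ is a homogeneous polynomial map of some degree $D$. We have $D\ge2$ because $T$ is a commutator. We have $D\le2\ell$ because, for $|v|=1$, $T(e^{tv})$ is a trigonometric polynomial in $t$ of degree at most $\ell$.

Let $|P|$ attain its maximum $K$ on the unit sphere at $v_0$. Euler's identity and Bernstein's inequality on great circles bound the derivative of $P$ by $2DK|v|^{D-1}$. So $|P(v)-P(v_0)|\le K/4$ when $|v-v_0|\le\delta$.

Call $z\in\mathbb R^3$ *reachable* if $e^v\in\mathcal E$ for some $v$ with $|v-z|\le\delta|z|$. Given $z\ne0$, define $t>0$ by $Kt^D=\delta|z|/8$. We claim that there is $r_0\in(0,1)$, independent of $U$, such that for $|z|<r_0$ we have $2|z|\le t\le1$, and $z$ is reachable whenever $tv_0$ is.

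The bounds on $t$ hold for small $z$ because $D\ge2$. Suppose $e^v\in\mathcal E$ and $|v-tv_0|\le\delta t$. For small $z$ we then have $T(e^v)=e^y$ with
$$\delta|z|/16\le|y|\le\delta|z|/4.$$
Each basis vector of the lattice $2|y|_\infty\mathbb Z^3$ is, up to sign, a sum of two vectors $\sigma y$ with $\sigma\in\mathcal T$. This lattice has a point $z'$ within $\delta|z|/2$ of $z$, and $z'$ is a sum of at most $6|z|/|y|\le4000\ell$ vectors $\pm\sigma y$. The corresponding word $x$ satisfies
$$x(e^y)=\exp\big(z'+O(|z|^2)\big).$$
By (6.1), $z$ is reachable if it is small enough. This proves the claim.

Next we exhibit a point that is not reachable. Write $U((e^{tv})_B)=e^{itJ_B(v)}$. For $|v|=1$, these one-parameter subgroups are all conjugate in $O(N)$ and have period $2\pi$. So $\|J_B(v)\|=\Lambda|v|$ for a positive integer $\Lambda\le2\|J_{12}\|$. Averaging over signs removes cross terms, and the Casimir operator $\sum J_{ij}^2$ is a scalar not less than $\|J_{12}\|^2$. Hence
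$$\operatorname{Ave}_BJ_B(v)^2=2|v|^2\binom N2^{-1}\sum_{i<j}J_{ij}^2\ge\frac{\Lambda^2|v|^2}{N^2}.$$
Since $1-\cos x\ge2x^2/\pi^2$ on $[-\pi,\pi]$, we get $\lambda(e^v)\ge1/(2\pi^2N^2)>1/(20N^2)$ when $\frac12\le\Lambda|v|\le2$. So no $z$ with $|z|=1/\Lambda$ is reachable.

Applying the claim finitely many times gives a point $z$ with $r_0\le|z|\le1$ that is not reachable. The set $\{e^v:|v-z|\le\delta r_0\}$ misses $\mathcal E$, and it contains a ball whose radius does not depend on $U$. ∎

**Proof of Theorem 1.2:** Let $\theta\notin\frac\pi2\mathbb Z$, and identify $\mathbb R^4$ with $\mathbb H$. The rotations $R_{23}(\theta),R_{24}(\theta),R_{34}(\theta)$ generate a subgroup $G_\theta$ of $\mathrm{Aut}\,\mathbb H=SO(3)$. This subgroup preserves no line. It lies in no polyhedral group, since in those groups no two axes of order three, or of order five, are perpendicular. Therefore $G_\theta$ is dense.

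The product $R_{12}(\theta)R_{34}(\theta)$ is left multiplication by $e^{\pm\theta\mathbf i}$. Its conjugates under $G_\theta$ generate a subgroup of $S^3$ whose closure is normal and not central. This subgroup is therefore dense in $S^3$.

These words are left multiplications for every $\theta$, and they depend continuously on $\theta$. Let $\Theta$ be the compact set of angles at distance at least $\pi/32$ from $\frac\pi2\mathbb Z$. By compactness there is $\ell_1$ with the following property. For every $\theta\in\Theta$, every ball of radius $r_1$ contains an $a$ such that left multiplication by $a$ is a product of at most $\ell_1$ rotations $R_{ij}(\pm\theta)$. The same is then true of every $a_B$.

The triangle inequality gives $H(a)\le\ell_1^2L_\theta$. Choosing the ball of Lemma 6.1, we obtain in every $U$
$$L_\theta\ge c:=(20N^2\ell_1^2)^{-1}\qquad(\theta\in\Theta).$$

Now let $\theta$ be at distance $\varepsilon\in(0,\pi/32)$ from $\frac\pi2\mathbb Z$. Choose an integer $k$ with $4k\varepsilon\in[\pi/32,\pi/4]$. Then $4k\theta\in\Theta$, and $1-\cos nx\le n^2(1-\cos x)$ gives
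$$L_\theta\ge(4k)^{-2}L_{4k\theta}\ge c\,\varepsilon^2 .$$
Since $1-\cos4\theta\le8\varepsilon^2$, we conclude that $L_\theta\ge\frac c8(1-\cos4\theta)$ for all $\theta$.

Every nontrivial irreducible representation of $SO(N)$ occurs in some $U$. Integrating against $\rho$ gives $\Delta^{SO}_N\ge c\,\psi(4)/(4(N-1))$. ∎
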